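\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\bE{\mathbb{E}}
\newcommand\bL{\mathbb{L}}
\newcommand\bH{\mathbb{H}}
\newcommand\fR{\mathbf{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\newcommand\cX{\mathcal{X}}
\newcommand\rF{\mathscr{F}}

\begin{document}

\title[SPDEs with space-dependent degenerate coefficients]
{A sharp $L_p$-regularity theory for second-order stochastic partial differential equations with space-dependent and fully degenerate leading coefficients}
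\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence, uniqueness and maximal $L_p$-regularity, $p>2$, for
$$
du=(a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu+f)\,dt+(\sigma^{ik}u_{x^i}+\nu^ku+g^k)\,dw^k_t,\quad u(0)=u_0.
$$
The coefficients depend on $(\omega,t,x)$ and are only measurable in $(\omega,t)$. The matrix $\alpha=a-\frac12\sigma\sigma^*$ is nonnegative, with no condition on where or how it degenerates. Our first theorem allows unbounded coefficients and requires of $\alpha$ only bounded second derivatives in $x$. Up to lower order norms of the data, it bounds $\bE\iint|\alpha^{1/p}u_{xx}|^pdxdt$ by
$$
\bE\|u_0\|^p_{B^{2-2/p}_p}+\bE\iint\big(\delta^{1-p}|f-\sigma^{ik}g^k_{x^i}|^p+\delta^{1-p/2}|g_x|^p\big)dxdt,
$$
where $\delta(\omega,t,x)$ is the smallest eigenvalue of $\alpha$. Our second theorem shows that, for coefficients smooth in $x$, an $L_2$ subelliptic estimate for $\alpha$ implies the corresponding maximal $L_p$-estimate with no loss of derivatives. Both results follow from It\^o's formula for a norm of the trace space.
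\end{abstract}

\maketitle

\section{Introduction}

The theory of second-order equations with nonnegative characteristic form is classical \cite{OR}, and its stochastic version goes back to Krylov and Rozovskii \cite{KR}. A basic source of such equations is filtering. Suppose that
$$
dX_t=\beta(t,X_t)dt+\rho(t,X_t)dB_t-\sigma(t,X_t)dw_t,
$$
where $B$ and $w$ are independent Brownian motions and only $w$ is observed. The conditional density of $X_t$ then satisfies a stochastic partial differential equation (SPDE) of the form
\begin{equation}\label{eq}
du=(a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu+f)\,dt+(\sigma^{ik}u_{x^i}+\nu^ku+g^k)\,dw^k_t,\quad u(0)=u_0,
\end{equation}
with $2a=\rho\rho^*+\sigma\sigma^*$. The coefficients depend on $x$, the rank of $\rho$ may change from point to point, and all one knows is that
\begin{equation}\label{nonneg}
(\alpha^{ij}):=\big(a^{ij}-\tfrac12\sigma^{ik}\sigma^{jk}\big)\geq0.
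\end{equation}

This article studies the smoothing effect of \eqref{eq} in $L_p$ under \eqref{nonneg}. For $p=2$ it is described by the classical energy inequality, so we take $p>2$.

The general theory \cite{KR,GGK} gives $u\in W^m_p$ for $u_0,f\in W^m_p$ and $g\in W^{m+1}_p$, that is, no gain. If $\alpha$ is uniformly elliptic, Krylov's theory \cite{Kr99} gives a gain of two derivatives over $f$. I.~Kim and K.-H.~Kim \cite{KK} connected these two cases for coefficients \emph{independent of $x$}. They estimated $\bE\int\|u_{xx}\|_{L_p}^p\delta(t)dt$, where $\delta$ is the smallest eigenvalue of $\alpha$. Their proof uses random translations and the time change $\int_0^t\delta\,ds$, and neither is available when the coefficients depend on $x$. Their recent paper \cite{KK2} on deterministic equations also leaves space-dependent coefficients open.

For space-dependent degenerate coefficients, the sharp $L_p$-estimates known to us rely on a geometry fixed in advance. This may be the distance to a boundary \cite{Lo,DP}, a system of H\"ormander vector fields \cite{RS,BZ}, or a time-independent subelliptic operator \cite{FS}. Under H\"ormander's condition with coefficients measurable in time, smoothness of solutions and $L_2$-based Sobolev estimates are known \cite{Kr13,Qi,Br}. One is thus led to ask how much $L_p$-regularity an \emph{arbitrary} nonnegative matrix $\alpha(\omega,t,x)$ produces.

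We give two answers. Put $\bar f=f-\sigma^{ik}g^k_{x^i}$. The first answer (Theorem \ref{thm1}) is pointwise in $(\omega,t,x)$. If $\alpha_{xx}$ is bounded and the other coefficients satisfy H\"older conditions, then, up to the $L_p$-norms of $\bar f$ and $g$,
\begin{equation}\label{intro1}
\bE\iint|\alpha^{1/p}u_{xx}|^pdxdt\leq N\bE\|u_0\|^p_{B_p^{2-2/p}}+N\bE\iint\big(\delta^{1-p}|\bar f|^p+\delta^{1-p/2}|g_x|^p\big)dxdt.
\end{equation}
The second answer (Theorem \ref{thm2}) gives a gain over the free terms even where $\alpha$ is singular. Suppose that the coefficients are smooth in $x$ and that, for some $\varepsilon\in(0,1]$,
\begin{equation}\label{subell}
\|\eta\|^2_{H^\varepsilon_2}\leq N\int(\alpha^{ij}\eta_{x^i}\eta_{x^j}+\eta^2)\,dx\qquad\forall\,\omega,\ t,\ \eta\in C_c^\infty.
\end{equation}
Then for every $\gamma\in\fR$,
\begin{equation}\label{intro2}
\bE\int_0^T\|u\|^p_{H_p^{\gamma+2\varepsilon}}dt\leq N\bE\|u_0\|^p_{B_p^{\gamma+2\varepsilon(1-1/p)}}+N\bE\int_0^T\big(\|\bar f\|^p_{H^\gamma_p}+\|g\|^p_{H_p^{\gamma+\varepsilon}}\big)dt.
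\end{equation}

The main new features are the following.
\begin{enumerate}
\item In \eqref{intro1} the set where $\alpha$ degenerates is unrestricted. It may be random and may move measurably in time.
\item The weight on $u_{xx}$ is the matrix $\alpha^{1/p}$, so regularity is gained in every direction in which there is diffusion. This improves \cite{KK} even for coefficients independent of $x$.
\item Estimate \eqref{intro2} needs no vector fields, no doubling metric and no continuity in time. It has a version for gains given by any Bernstein function, in which the constant in \eqref{subell} may degenerate in $(\omega,t)$.
\item The weight $\alpha^{1/p}$, the bound on $\alpha_{xx}$ and condition \eqref{subell} are sharp in the sense of Theorem \ref{thm3}.
\end{enumerate}

The idea of the proof is to apply It\^o's formula to
$$
\int_0^\infty\|e^{s\Delta}u_{xx}(t)\|_{L_p}^p\,ds,
$$
which is the $p$-th power of a seminorm of the trace space $B_p^{2-2/p}$. The commutators with the coefficients are bounded on this space or are absorbed by the dissipation. The dissipation in turn controls the $L_p$-norm of $\alpha^{1/p}u_{xx}$, rather than a Besov norm. For \eqref{intro2} the heat semigroup is replaced by a subordinate one.

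Several ingredients are borrowed. The $L_p$ energy method for degenerate SPDEs is that of \cite{KR,GGK}, and frequency-localized energy estimates are standard for transport-diffusion equations \cite{Da}. Differentiating convex integrals along a semigroup is Stein's approach to Littlewood--Paley theory \cite{St70}; see \cite{PV} for its bilinear use. Our comparison of Dirichlet forms is the Stroock--Varopoulos inequality \cite{Va}. For $p=2$ and time-independent operators, the passage from \eqref{subell} to a gain of $2\varepsilon$ derivatives by commutator estimates is due to Fefferman and Phong \cite{FP}; see also \cite{ER}.

The main results are stated in Section 2. Section 3 contains estimates for functions of $x$ alone, and Section 4 an energy inequality for SPDEs with smooth coefficients. The three theorems are proved in Sections 5--7.

We close this section with some notation.
\begin{itemize}
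\item Repeated indices are summed, $i,j,l$ over $\{1,\dots,d\}$ and $k$ over $\{1,2,\dots\}$. We write $D_iu=u_{x^i}$, and $u_x$, $u_{xx}$ for the gradient and the Hessian.
\item Functions may take values in a Hilbert space such as $l_2$, with norm $|\cdot|$ and inner product ``$\cdot$''. Matrices carry the Hilbert--Schmidt norm. The norm of $L_p(\fR^d)$ is $\|\cdot\|_p$, and $(\cdot,\cdot)$ is the duality in $x$.
\item $C^\theta$ and $C^{1+\theta}$ are the H\"older spaces of bounded functions. $C_b^\infty$ consists of the bounded functions with bounded derivatives of all orders. We fix $\zeta\in C_c^\infty(\{|x|<2\})$ with $0\le\zeta\le1$ and $\zeta=1$ for $|x|\le1$, and put $\zeta_R(x)=\zeta(x/R)$.
\item $\Lambda=(1-\Delta)^{1/2}$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $\Gamma_s$ is the kernel of $e^{s\Delta}$.
\item The variable $s>0$ is auxiliary and unrelated to the time $t$. From Section 3 on, $\iint$ without differentials means $\int_0^\infty\int_{\fR^d}dxds$, and $\|v\|_*^p=\iint|v|^p$.
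\item $F(z)=|z|^p$. Thus $p|z|^{p-2}|y|^2\le F''(z)(y,y)\le p(p-1)|z|^{p-2}|y|^2$.
\item Negative powers of $0$ equal $\infty$, and $\infty\cdot0=0$. The constants $N$ may change from line to line.
\end{itemize}

\section{Setting and main results}

Let $(\Omega,\rF,P)$ be a complete probability space with a filtration $(\rF_t)$ satisfying the usual conditions. Let $\cP$ be the predictable $\sigma$-field and $w^1,w^2,\dots$ independent $(\rF_t)$-Wiener processes. Throughout, $p\in(2,\infty)$, $T\in(0,\infty)$, and $\tau\le T$ is a stopping time.

The coefficients of \eqref{eq} are real, and measurable with respect to the product of $\cP$ and the Borel $\sigma$-field of $\fR^d$. The matrix $a$ is symmetric, $\sigma^i$ and $\nu$ are $l_2$-valued, and \eqref{nonneg} holds. Put
$$
\bar b^j=b^j-\sigma^{ik}\sigma^{jk}_{x^i}-\sigma^{jk}\nu^k,\qquad \bar c=c-\sigma^{ik}\nu^k_{x^i},\qquad \bar f=f-\sigma^{ik}g^k_{x^i}.
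$$
The equation is determined by $\alpha,\sigma,\nu,\bar b,\bar c,\bar f,g$.

Let $H^\gamma_p=\Lambda^{-\gamma}L_p$ and $H_p^\infty=\bigcap_\gamma H^\gamma_p$, and let $B^\gamma_p=B^\gamma_{pp}$ be the Besov space. We abbreviate $B=B_p^{2-2/p}$ and use the norm
$$
\|u\|_B=\|u\|_p+\|u_x\|_p+[u_x]_p,\qquad [h]_p^p:=\int\!\!\int\frac{|h(x)-h(y)|^p}{|x-y|^{d+p-2}}\,dxdy.
$$
It is well known (see \cite[Sections 2.5.1, 2.5.2]{Tr}) that
\begin{equation}\label{besov}
\|u\|_B^p\approx\|u\|_p^p+\int_0^\infty\|e^{s\Delta}u_{xx}\|_p^p\,ds.
\end{equation}
By $\bH^\gamma_p(\tau)$ we denote the space of predictable processes with $\bE\int_0^\tau\|u\|^p_{H^\gamma_p}dt<\infty$, and $\bL_p(\tau)=\bH^0_p(\tau)$. We use the same symbols for $l_2$-valued functions.

\begin{definition}
A predictable distribution-valued process $u$ is a solution to \eqref{eq} if, for each $\eta\in C_c^\infty$, almost surely for all $t\le\tau$,
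\begin{align}
(u(t),\eta)=(u_0,\eta)&+\int_0^t(a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu+f,\eta)\,dr\notag\\
&+\int_0^t(\sigma^{ik}u_{x^i}+\nu^ku+g^k,\eta)\,dw^k_r.\label{weak}
\end{align}
Below, either the coefficients are smooth in $x$, or $a\in C^1$ and $u(t)\in W^1_p$. In the latter case $(a^{ij}u_{x^ix^j},\eta)$ means $-(u_{x^j},(a^{ij}\eta)_{x^i})$.
\end{definition}

\begin{assumption}\label{as1}
(i) The functions $\alpha,\sigma,\nu,\bar b,\bar c$ are continuously differentiable in $x$, and $\alpha_x$ is Lipschitz in $x$. There are constants $K\ge0$ and $\theta\in(1-2/p,1)$ such that for all $(\omega,t)$,
$$
\|\alpha_{xx}\|_{L_\infty}+\|\sigma_x\|^2_{C^\theta}+\|\bar b_x\|_{C^\theta}+\|\nu\|^2_{C^{1+\theta}}+\|\bar c\|_{C^{1+\theta}}\le K.
$$
(ii) The function $\lambda(t):=1+|\alpha(t,0)|+|\sigma(t,0)|^2+|\bar b(t,0)|$ is integrable on $(0,T)$ (a.s.).
\end{assumption}

Let $\delta=\delta(\omega,t,x)$ be the smallest eigenvalue of $\alpha$. Where $\delta=0$, the Hessian $u_{xx}$ need not be a function. We therefore define
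$$
\|\alpha^{1/p}u_{xx}\|_{\bL_p(\tau)}:=\sup\big\{\|\chi(\alpha)u_{xx}\|_{\bL_p(\tau)}:\ \chi\in C_c^\infty((0,\infty)),\ 0\le\chi(r)\le r^{1/p}\big\}.
$$
The matrix $\chi(\alpha)$ is $C^1$ in $x$, so the matrix product $\chi(\alpha)u_{xx}$ is a distribution when $u\in W^1_p$. If $u_{xx}$ is a function, this is the usual norm. If the norm is finite, then $u_{xx}$ is a function on $\{\delta>0\}$, and
$$
\bE\int_0^\tau\!\!\int_{\{\delta>0\}}\delta|u_{xx}|^p\,dxdt\le\|\alpha^{1/p}u_{xx}\|^p_{\bL_p(\tau)}.
$$

Our first main result is the following.

\begin{theorem}\label{thm1}
Let Assumption \ref{as1} hold. Let $u_0\in L_p(\Omega,\rF_0;B)$ and $\bar f,g\in\bL_p(\tau)$. Suppose that $g_x$ is locally integrable in $x$ and that
$$
\cK:=\bE\|u_0\|_B^p+\bE\int_0^\tau\!\!\int_{\fR^d}\big(\delta^{1-p}|\bar f|^p+\delta^{1-p/2}|g_x|^p\big)dxdt<\infty.
$$
Put $\cK'=\cK+\|\bar f\|^p_{\bL_p(\tau)}+\|g\|^p_{\bL_p(\tau)}$. Then \eqref{eq} has a unique weakly continuous $B$-valued solution with $\bE\sup_{t\le\tau}\|u(t)\|_B^p<\infty$. Moreover,
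\begin{equation}\label{est1}
\bE\sup_{t\le\tau}\|u(t)\|_B^p\le N_1\cK',\qquad
\|\alpha^{1/p}u_{xx}\|^p_{\bL_p(\tau)}\le N_2\cK+N_1K\cK',
\end{equation}
where $N_1=N_1(d,p,\theta,K,T)$ and $N_2=N_2(d,p,\theta)$.
\end{theorem}

\begin{remark}
(i) For the equation in \cite{KK} we have $K=0$. Then \eqref{est1} gives the estimate of \cite{KK}, with a constant depending only on $d$ and $p$, and with $\alpha^{1/p}$ in place of $\delta^{1/p}$. In that case $\bar f$ is the free term produced by the It\^o--Wentzell formula.

(ii) Assumption \ref{as1} is weaker than the assumptions of the $W^2_p$-theory in \cite{GGK}. It allows $\alpha$ to grow quadratically in $x$. For instance, one may take $\alpha=|x^1-w^1_t|^2I$.
\end{remark}

We turn to subelliptic equations.

\begin{assumption}\label{as2}
The coefficients $a,b,c,\sigma,\nu$ and each of their derivatives in $x$ are bounded functions of $(\omega,t,x)$.
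\end{assumption}

Let $\phi$ be a Bernstein function with $\phi(1)=1$, that is,
$$
\phi(r)=\kappa_0+\kappa_1r+\int_{(0,\infty)}(1-e^{-rt})\,\pi(dt),
$$
where $\kappa_0,\kappa_1\ge0$ and $\pi$ is a nonnegative measure. Examples are $r^\varepsilon$ with $0<\varepsilon\le1$, and $\log_2(1+r)$. Put $A=\phi(1-\Delta)$. The role of the smallest eigenvalue is now played by
$$
\delta_\phi(\omega,t):=\inf\Big\{\int(\alpha^{ij}\eta_{x^i}\eta_{x^j}+\eta^2)\,dx:\ \eta\in C_c^\infty,\ (A\eta,\eta)=1\Big\}.
$$
The infimum can be taken over a countable set, so $\delta_\phi$ is predictable. Testing with multiples of $\zeta_R$ and letting $R\to\infty$ shows that $\delta_\phi\le1$. For $\gamma\in\fR$, let $\cB$ be the space of $u\in H^\gamma_p$ such that
$$
\|u\|^p_{\cB}:=\int_0^\infty\|Ae^{-sA}u\|^p_{H^\gamma_p}\,ds<\infty.
$$
This is the real interpolation space $(H^\gamma_p,A^{-1}H^\gamma_p)_{1-1/p,p}$; see \cite[Section 1.14.5]{Tr}. For $\phi(r)=r^\varepsilon$ it equals $B_p^{\gamma+2\varepsilon(1-1/p)}$.

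\begin{theorem}\label{thm2}
Let Assumption \ref{as2} hold and $\gamma\in\fR$. Let $u_0\in L_p(\Omega,\rF_0;\cB)$ and $\bar f,g\in\bH^\gamma_p(\tau)$, and suppose that
$$
\cK_\phi:=\bE\|u_0\|^p_{\cB}+\bE\int_0^\tau\Big(\delta_\phi^{1-p}\|\bar f\|^p_{H^\gamma_p}+\delta_\phi^{1-p/2}\|A^{1/2}g\|^p_{H^\gamma_p}\Big)dt<\infty.
$$
Then \eqref{eq} has a unique solution $u\in L_p(\Omega;C([0,\tau];H^\gamma_p))$. It is continuous with values in $\cB$, and
\begin{equation}\label{est2}
\bE\sup_{t\le\tau}\|u(t)\|^p_{\cB}+\bE\int_0^\tau\|Au\|^p_{H^\gamma_p}\,\delta_\phi\,dt\le N\cK_\phi,
\end{equation}
where $N$ depends only on $d,p,\gamma,T$ and the bounds in Assumption \ref{as2}.
\end{theorem}

\begin{remark}
(i) With $\phi(r)=r^\varepsilon$, the theorem shows that \eqref{subell} implies \eqref{intro2}.

(ii) Suppose that at some $(\omega,t)$ we have $\alpha\ge\sum_nX_n\otimes X_n$ for finitely many $C_b^\infty$ vector fields $X_n$, whose brackets of length at most $m$ span $\fR^d$ uniformly in $x$. Then $\delta_\phi(\omega,t)>0$ for $\phi(r)=r^{1/m}$; see \cite{RS}, and \cite{ER} for the global statement. The fields at different $(\omega,t)$ need not be related. For general $\alpha$, the local form of \eqref{subell} is characterized geometrically in \cite{FP}.

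(iii) The weight $\delta_\phi$ depends only on $\alpha$. Smoothing produced by brackets with the drift is not covered.
\end{remark}

The last theorem concerns deterministic equations and shows in what sense the above results are sharp.

\begin{theorem}\label{thm3}
(i) Let $\alpha\ge0$ and $\Theta$ be constant matrices. Suppose that $\int_0^1\|\Theta u_{xx}\|_p^pdt\le\|u_0\|_B^p$ for all solutions of $u_t=\alpha^{ij}u_{x^ix^j}$ with $u_0\in C_c^\infty$. Then $|\Theta\xi|\le N(d,p)|\alpha^{1/p}\xi|$ for all $\xi\in\fR^d$.

(ii) Let $d=2$, $\kappa\in(0,1)$ and $N_0>0$. There exist $u_0\in C_c^\infty$ and $\alpha(t,x)\ge0$, smooth in $x$ and with $\sup_t\|\alpha(t)\|_{C^{1+\kappa}}\le2$, such that the solution of $u_t=\alpha^{ij}u_{x^ix^j}$ satisfies $\int_0^2\int\delta|u_{xx}|^pdxdt>N_0\|u_0\|_B^p$.

(iii) Let $\alpha=\alpha(x)\ge0$ belong to $C_b^\infty$, and let $\varepsilon\in(0,1]$. Then \eqref{intro2} holds for the equation $u_t=(\alpha^{ij}u_{x^j})_{x^i}+f$ for all $\gamma\in\fR$ if and only if \eqref{subell} holds.
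\end{theorem}

\section{Deterministic estimates}

Nothing in this section depends on $(\omega,t)$, and the constants depend only on $d,p,\theta$. For a matrix function $\alpha(x)\geq0$ and a function $v(s,x)$, put
$$
\cD(v)=\iint|v|^{p-2}\alpha^{ij}v_{x^i}\cdot v_{x^j}.
$$

Part (i) of the next lemma is due to Freidlin \cite{Fr} and to Phillips and Sarason \cite{PS}. Part (ii) will take the place of Oleinik's lemma \cite{OR}.

\begin{lemma}\label{root}
Let $\alpha\ge0$ be symmetric with $|\alpha_{xx}|\le K$ on $\fR^d$, and let $\rho=\alpha^{1/2}$.

(i) The functions $\rho$ and $\sqrt\delta$ are Lipschitz with constant $N\sqrt K$.

(ii) If $\alpha$ is $C^2$ and positive definite, then $|\rho\rho_{x^lx^m}|\le NK$ for all $l,m$.
\end{lemma}

\begin{proof}
By mollifying and adding $\varepsilon I$, we may assume that $\alpha$ is as in (ii). For each $\xi$ the function $h=\alpha^{ij}\xi^i\xi^j$ is nonnegative, so $|h_x|^2\le2K|\xi|^2h$. Fix a point and an orthonormal basis $(e_i)$ in which $\rho$ is diagonal at this point, with entries $r_i$. Taking $\xi=e_i\pm e_j$ gives $|\alpha^{ij}_x|\le N\sqrt K(r_i+r_j)$. Differentiating $\rho^2=\alpha$ once and twice, we get (no summation)
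$$
(r_i+r_j)\rho^{ij}_{x^l}=\alpha^{ij}_{x^l},\qquad
(r_i+r_j)\rho^{ij}_{x^lx^m}=(\alpha_{x^lx^m}-\rho_{x^l}\rho_{x^m}-\rho_{x^m}\rho_{x^l})^{ij}.
$$
The first identity gives (i), because $\sqrt\delta$ is the smallest eigenvalue of $\rho$. The second gives (ii), because $(\rho\rho_{x^lx^m})^{ij}=r_i\rho^{ij}_{x^lx^m}$.
\end{proof}

\begin{lemma}\label{comm}
Let $M_sh=e^{s\Delta}h_{xx}$, $\theta\in(1-2/p,1)$, $h\in H_p^\infty$ and $\beta\in C_b^\infty$. Then
\begin{gather}
\|M_sh\|_*\le N[h_x]_p,\qquad \|[M_s,x^l]h\|_*\le N[h]_p,\label{c1}\\
\|[M_s,\beta]h\|_*\le N\|\beta_x\|_{C^\theta}(\|h\|_p+[h]_p),\qquad [\beta h]_p\le N\|\beta\|_{C^\theta}(\|h\|_p+[h]_p).\label{c2}
\end{gather}
If $|r(x,y)|\le|x-y|^2$ and $|r_y(x,y)|\le|x-y|$, then
\begin{equation}\label{c3}
\Big\|\int D^2\Gamma_s(x-y)\,r(x,y)\,h_{x^i}(y)\,dy\Big\|_*\le N[h]_p.
\end{equation}
Here $\beta$ and $h$ may be $l_2$-valued. If both are, their product is the inner product.
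\end{lemma}

\begin{proof}
Put $Oh(s,x)=s^{-1/2}\int\Gamma_{2s}(x-y)|h(y)-h(x)|\,dy$. Since $\int_0^\infty s^{-p/2}\Gamma_{2s}(z)ds=N|z|^{2-p-d}$, Jensen's inequality gives $\|Oh\|_*\le N[h]_p$. We also use $|z|^m|D^n\Gamma_s(z)|\le Ns^{(m-n)/2}\Gamma_{2s}(z)$.

The kernels $D\Gamma_s(z)$ and $z^lD^2\Gamma_s(z)$ are odd, so they have integral zero. Hence $|M_sh|\le NO(h_x)$ and $|[M_s,x^l]h|\le NOh$, which proves \eqref{c1}. In \eqref{c3}, write $h_{x^i}(y)=\partial_{y^i}(h(y)-h(x))$ and integrate by parts. The integral is then bounded by $NOh$. Next,
$$
[M_s,\beta]h(x)=\int D^2\Gamma_s(x-y)(\beta(y)-\beta(x))(h(y)-h(x))\,dy+h(x)M_s\beta(x).
$$
The first term is at most $N\sup|\beta_x|\,Oh$. In the second,
$$
|M_s\beta|\le NO(\beta_x)\le N\|\beta_x\|_{C^\theta}s^{-1/2}\min(1,s^{\theta/2}),
$$
and the last function belongs to $L_p(0,\infty)$ because $p>2$ and $\theta>1-2/p$. For the same reason $\int\min(1,|z|^{\theta p})|z|^{2-p-d}dz<\infty$, which gives the bound for $[\beta h]_p$.
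\end{proof}

The following lemma recovers an $L_p$-norm from the dissipation $\cD$.

\begin{lemma}\label{diss}
Let $\alpha\in C_b^\infty$ be nonnegative with $|\alpha_{xx}|\le K$, where $K>0$. Let $u\in H_p^\infty$ and $v(s)=e^{s\Delta}u_{xx}$. Then
$$
\|\alpha^{1/p}u_{xx}\|_p^p\le N\cD(v)+NK\|v\|_*^p.
$$
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty((1/2,4))$ with $0\le\chi\le1$ and $\chi=1$ on $[1,2]$. For $r\in2^{\mathbb Z}$ put $\Pi_r=\chi(\rho/r)$. Let $E_r$ be the closed set of points at which $\rho$ has an eigenvalue in $[r/2,4r]$. Then $\Pi_r=0$ off $E_r$, and each point lies in at most $4d$ of the sets $E_r$. A Lipschitz function of a symmetric matrix is Lipschitz in the Hilbert--Schmidt norm, so $|(\Pi_r)_x|\le N\sqrt K/r$. Diagonalizing $\rho$, we see that for every matrix $\xi$,
\begin{equation}\label{spec}
|\Pi_r\xi|\le|\xi|,\qquad r|\Pi_r\xi|\le2|\rho\xi|,\qquad|\alpha^{1/p}\xi|^p\le N\sum_rr^2|\Pi_r\xi|^p.
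\end{equation}
Since the third derivatives of $e^{s\Delta}u$ are symmetric in their indices,
\begin{equation}\label{sym}
\sum_l|\rho v_{x^l}|^2=\alpha^{ij}v_{x^i}\cdot v_{x^j}.
\end{equation}

Fix $r$, write $\Pi=\Pi_r$, and put $y(s)=r^2\|\Pi v(s)\|_p^p$. Using $v_s=\Delta v$, integration by parts, \eqref{spec} and \eqref{sym}, we obtain
\begin{align*}
-y'(s)&=r^2\int\Big(F''(\Pi v)\big((\Pi v)_{x^l},\Pi v_{x^l}\big)+F'(\Pi v)\cdot\Pi_{x^l}v_{x^l}\Big)dx\\
&\le N\int_{E_r}\big(|v|^{p-2}\alpha^{ij}v_{x^i}\cdot v_{x^j}+K|v|^p\big)dx+N\sqrt K\,r^{2/p-1}y^{1-1/p}\|v_x\|_{L_p(E_r)}.
\end{align*}
Choose $s_0\in(0,r^2/K]$ at which $y$ does not exceed its mean over this interval. Then $y(s_0)\le K\|1_{E_r}v\|_*^p$. Let $\bar y=\max_{[0,s_0]}y$. Since $p>2$, H\"older's inequality gives
$$
\int_0^{s_0}\|v_x\|_{L_p(E_r)}ds\le N(r^2/K)^{1/2-1/p}\|1_{E_r}\sqrt s\,v_x\|_*.
$$
Therefore the integral over $(0,s_0)$ of the last term in the bound for $-y'$ is at most
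$$
N\bar y^{1-1/p}K^{1/p}\|1_{E_r}\sqrt s\,v_x\|_*\le\tfrac12\bar y+NK\|1_{E_r}\sqrt s\,v_x\|_*^p.
$$
Integrating $-y'$ from a maximum point of $y$ to $s_0$, we conclude that
$$
y(0)\le\bar y\le N\iint1_{E_r}\big(|v|^{p-2}\alpha^{ij}v_{x^i}\cdot v_{x^j}+K|v|^p+K|\sqrt s\,v_x|^p\big).
$$
Now sum over $r$, and use \eqref{spec} together with $\|\sqrt s\,v_x(s)\|_p\le N\|v(s/2)\|_p$.
\end{proof}

The next lemma deals with the free terms.

\begin{lemma}\label{free}
In the setting of Lemma \ref{diss}, assume that $\inf\delta>0$. Let $f,g\in H_p^\infty$, where $g$ is $l_2$-valued, and put $Y=\int(\delta^{1-p}|f|^p+\delta^{1-p/2}|g_x|^p)dx$. Then for all $\varepsilon\in(0,1]$,
\begin{multline*}
\iint\Big(|v|^{p-2}|v_x||e^{s\Delta}f_x|+|v|^{p-2}|e^{s\Delta}g_{xx}|^2+\sqrt{K/s}\,|v|^{p-1}e^{2s\Delta}|g_x|\Big)\\
\le N\varepsilon\Big(\int\delta|u_{xx}|^pdx+K\|v\|_*^p\Big)+N\varepsilon^{1-p}Y.
\end{multline*}
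\end{lemma}

\begin{proof}
Replacing $(f,g)$ by $(f,g)/\varepsilon$, we reduce to the case $\varepsilon=1$.

\textbf{Step 1.} Put $\mu(s,x)=\delta(x)+Ks$ and $\kappa=\sqrt{K/\mu}$. By Lemma \ref{root}(i), $|\mu_x|\le N\kappa\mu$. Also $\mu_s=\kappa^2\mu$. Define
\begin{align*}
Z&=\big(\mu^{1/p}v,\ \mu^{1/p-1}e^{s\Delta}f,\ \mu^{1/p-1/2}e^{s\Delta}g_x\big),\\
Z'_l&=\big(\mu^{1/p}v_{x^l},\ \mu^{1/p-1}e^{s\Delta}f_{x^l},\ \mu^{1/p-1/2}e^{s\Delta}g_{xx^l}\big).
\end{align*}
Without the powers of $\mu$, the components of $Z$ solve the heat equation. Hence
$$
|Z_{x^l}-Z'_l|\le N\kappa|Z|,\qquad|Z_s-D_lZ'_l|\le N\kappa|Z'|+N\kappa^2|Z|.
$$
The function $\vartheta=2-\kappa\sqrt s$ takes values in $[1,2]$, and
$$
|\vartheta_x|\le N\kappa,\qquad2\vartheta_s=-\kappa s^{-1/2}+\kappa^3s^{1/2}\le-\kappa s^{-1/2}+\kappa^2.
$$
Thus one integration by parts gives
$$
\frac d{ds}\int\vartheta|Z|^pdx\le\int\Big(-\tfrac12\kappa s^{-1/2}|Z|^p-p|Z|^{p-2}|Z'|^2+N\kappa|Z|^{p-1}|Z'|+N\kappa^2|Z|^p\Big)dx.
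$$
By Young's inequality and integration in $s$,
\begin{equation}\label{Z}
\iint\big(|Z|^{p-2}|Z'|^2+\kappa s^{-1/2}|Z|^p\big)\le N\int\delta|u_{xx}|^pdx+NY+N\iint\kappa^2|Z|^p.
\end{equation}

\textbf{Step 2.} Lemma \ref{root}(i) gives $\mu(s,y)\le N\mu(s,x)(1+|x-y|^2/s)$. So, by Jensen's inequality, for $0\le q\le p$ and $n=1,2$,
\begin{equation}\label{jensen}
\int\mu^{-q}(e^{ns\Delta}|h|)^pdx\le N\int\mu^{-q}|h|^pdx.
\end{equation}
Since $\int_0^\infty K\mu^{-q}ds=\delta^{1-q}/(q-1)$ for $q=p$ and $q=p/2>1$, it follows that
$$
\iint\kappa^2|Z|^p\le N\iint K\big(|v|^p+\mu^{-p}|f|^p+\mu^{-p/2}|g_x|^p\big)\le NK\|v\|_*^p+NY.
$$
The first two integrands in the lemma are at most $|Z|^{p-2}|Z'|^2$, because the powers of $\mu$ cancel. The third equals
$$
\kappa s^{-1/2}|\mu^{1/p}v|^{p-1}\,\mu^{1/p-1/2}e^{2s\Delta}|g_x|\le\kappa s^{-1/2}|Z|^p+\sqrt{K/s}\,\mu^{(1-p)/2}(e^{2s\Delta}|g_x|)^p.
$$
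It remains to use \eqref{Z}, \eqref{jensen} and $\int_0^\infty\sqrt{K/s}\,\mu^{(1-p)/2}ds=N\delta^{1-p/2}$.
\end{proof}

We finally give the counterparts of Lemmas \ref{diss} and \ref{free} for $A=\phi(1-\Delta)$. Two facts about Bernstein functions are needed; see \cite{SSV}. First, $e^{-sA}$ is an average of the operators $e^{-t}e^{t\Delta}$ with respect to a sub-probability measure, and its norm in $L_p$ is at most $e^{-s}$. Second, $|\phi^{(n)}(r)|\le n!\,r^{-n}\phi(r)$. Hence the symbol $\psi(\xi)=\phi(\langle\xi\rangle^2)$ satisfies
\begin{equation}\label{symbol}
|D_\xi^n(\psi^qe^{-s\psi})|\le N(d,n,q)\langle\xi\rangle^{-n}\psi^qe^{-s\psi/2},\qquad s\ge0,\ q\in\fR.
\end{equation}

\begin{lemma}\label{sub}
Let $\alpha\ge0$ be bounded, and let $v_0,f,g\in H_p^\infty$, where $g$ is $l_2$-valued. Put $v(s)=e^{-sA}v_0$. Then
\begin{align}
\delta_\phi\|v_0\|_p^p&\le N\cD(v)+N\|v\|_*^p,\label{s1}\\
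\int_0^\infty|(F'(v),Ae^{-sA}f)|\,ds&\le N\|v_0\|_p^{p-1}\|f\|_p,\label{s2}\\
\iint|v|^{p-2}|A^{1/2}e^{-sA}g|^2&\le N\|v_0\|_p^{p-2}\|g\|_p^2,\label{s3}\\
\int_0^\infty s^{-1/2}\|v(s)\|_p^{p-1}ds&\le N\|v_0\|_p^{p/2-1}\|v\|_*^{p/2}.\label{s4}
\end{align}
\end{lemma}

\begin{proof}
We have $A=1-\kappa_1\Delta+\int e^{-t}(1-e^{t\Delta})\pi(dt)$. Thus, with $\mathsf j=\frac12\int e^{-t}\Gamma_t\,\pi(dt)$,
\begin{equation}\label{form}
(Az,h)=(z,h)+\kappa_1(z_x,h_x)+\int\!\!\int(z(x)-z(y))\cdot(h(x)-h(y))\,\mathsf j(x-y)\,dxdy.
\end{equation}
For vector-valued $z\in H_p^\infty$ put
$$
\cE(z)=\int\big(|z|^p+\kappa_1|z|^{p-2}|z_x|^2\big)dx+\int\!\!\int(|z(x)|+|z(y)|)^{p-2}|z(x)-z(y)|^2\,\mathsf j(x-y)\,dxdy.
$$
For vectors $y,y'$ we have the elementary equivalences
$$
(F'(y)-F'(y'))\cdot(y-y')\approx(|y|+|y'|)^{p-2}|y-y'|^2\approx\big||y|^{p/2-1}y-|y'|^{p/2-1}y'\big|^2.
$$
They show that $(Az,F'(z))\approx\cE(z)\approx(A\eta,\eta)$, where $\eta=|z|^{p/2-1}z\in W^1_2$. If $z(s)=e^{-sA}z_0$, then $-\frac d{ds}\|z\|_p^p=(Az,F'(z))$, and hence
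\begin{equation}\label{flow}
\int_0^\infty\cE(e^{-sA}z_0)\,ds\approx\|z_0\|_p^p.
\end{equation}

The inequality defining $\delta_\phi$ extends to $W^1_2$ by density. Applying it to $\eta=|v|^{p/2-1}v$, integrating in $s$ and using \eqref{flow}, we get \eqref{s1}.

Next let $z=(v,e^{-sA}f)$. Comparing the integrands in \eqref{form} gives $|(F'(v),Ae^{-sA}f)|\le N\cE(z)$. So the left side of \eqref{s2} is at most $N(\|v_0\|_p^p+\|f\|_p^p)$, and \eqref{s2} follows by homogeneity in $f$.

The left side of \eqref{s3} is at most
$$
\big\|\sup_s|v|\big\|_p^{p-2}\,\Big\|\Big(\int_0^\infty|A^{1/2}e^{-sA}g|^2ds\Big)^{1/2}\Big\|_p^2.
$$
Here $\sup_s|v|$ is dominated by the Hardy--Littlewood maximal function of $v_0$. By \eqref{symbol}, $\psi^{1/2}e^{-s\psi}$ is a Mikhlin multiplier with values in $L_2(ds)$. This proves \eqref{s3}.

For \eqref{s4}, split the integral at $s_0=\|v\|_*^p/\|v_0\|_p^p$. Use $\|v(s)\|_p\le\|v_0\|_p$ on $(0,s_0)$ and H\"older's inequality on $(s_0,\infty)$.
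\end{proof}

\section{Stochastic linear equations with smooth coefficients}

In this section $\tau=T$ and Assumption \ref{as2} holds. We call the data \emph{smooth} if $u_0\in L_p(\Omega,\rF_0;H^n_p)$ and $\bar f,g\in\bH^n_p(T)$ for all $n$. By \cite[Theorem 2.1]{GGK}, equation \eqref{eq} with smooth data has a solution that belongs to $L_p(\Omega;C([0,T];H^n_p))$ for all $n$. We call it the smooth solution.

Let $M_s$, $s>0$, be Fourier multipliers that map real functions to real, possibly matrix-valued, functions. We assume that their symbols are measurable in $s$ and that, for some $\kappa\in\fR$, they are bounded in the class $S^\kappa_{1,0}$ on each interval $0<s<n$. Omitting the index $s$, define
\begin{align*}
R_0u&=\big([M,\alpha^{ij}]-\alpha^{ij}_{x^l}[M,x^l]\big)u_{x^ix^j}+\tfrac12[[M,\sigma^{ik}],\sigma^{jk}]u_{x^ix^j}\\
&\quad+[M,\sigma^{ik}]\big(\sigma^{jk}_{x^i}u_{x^j}+(\nu^ku)_{x^i}\big)+[M,\bar b^i]u_{x^i}+M(\bar cu),\\
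R_1^{lj}u&=[M,x^l]u_{x^j},\qquad R_2^ku=[M,\sigma^{ik}]u_{x^i}+M(\nu^ku),\qquad Qg=[M,\sigma^{ik}]g^k_{x^i}.
\end{align*}
Note that $[M,x^l]$ is again a Fourier multiplier.

\begin{lemma}[Energy inequality]\label{energy}
Suppose that $|\alpha_{xx}|+|\sigma_x|^2+|\bar b_x|\le K$. Let $u\in L_p(\Omega;C([0,T];H_p^{\kappa+2}))$ solve \eqref{eq} with smooth data, and put $v=M_su$. Then for each $t_0\le T$,
$$
\bE\sup_{t\le t_0}\|v\|_*^p+\bE\int_0^{t_0}\cD(v)\,dt\le N\bE\|M_su_0\|_*^p+N\bE\int_0^{t_0}(J_1+J_2)\,dt,
$$
where $N=N(d,p)$ and
\begin{align*}
J_1&=K\|v\|_*^p+K\|R_1u\|_*^p+\|v\|_*^{p-1}\|R_0u\|_*+\|v\|_*^{p-2}\|R_2u\|_*^2,\\
J_2&=\int_0^\infty|(F'(v),M_s\bar f)|\,ds+\iint\big(|v|^{p-2}|M_sg|^2+|v|^{p-1}|Qg|\big).
\end{align*}
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $M_s=0$ for large $s$. Then all quantities below are finite.

\textbf{Step 1} (The equation for $v$). Let $G^k=\sigma^{ik}u_{x^i}+\nu^ku+g^k$. By the definition of $\bar b,\bar c,\bar f$, equation \eqref{eq} reads
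$$
du=\big(\alpha^{ij}u_{x^ix^j}-\tfrac12\sigma^{ik}\sigma^{jk}u_{x^ix^j}+\sigma^{ik}G^k_{x^i}+\bar b^iu_{x^i}+\bar cu+\bar f\big)dt+G^kdw^k_t.
$$
Put $W_1=\sigma^{jk}[M,\sigma^{ik}]u_{x^ix^j}$ and $W_2=[[M,\sigma^{ik}],\sigma^{jk}]u_{x^ix^j}$. Since $u_{xx}$ is symmetric,
\begin{align*}
M(\sigma^{ik}\sigma^{jk}u_{x^ix^j})&=\sigma^{ik}\sigma^{jk}v_{x^ix^j}+2W_1+W_2,\\
M(\sigma^{ik}G^k_{x^i})&=\sigma^{ik}(MG^k)_{x^i}+W_1+W_2+[M,\sigma^{ik}]\big(\sigma^{jk}_{x^i}u_{x^j}+(\nu^ku)_{x^i}\big)+Qg.
\end{align*}
Thus $W_1$ cancels when we apply $M$ to the equation. With $C^k=R_2^ku+Mg^k$ and $H^k=MG^k=\sigma^{ik}v_{x^i}+C^k$, we obtain
$$
dv=\big(\alpha^{ij}v_{x^ix^j}-\tfrac12\sigma^{ik}\sigma^{jk}v_{x^ix^j}+\sigma^{ik}H^k_{x^i}+\bar b^iv_{x^i}+V\big)dt+H^kdw^k_t,
$$
where $V=\alpha^{ij}_{x^l}D_iR_1^{lj}u+R_0u+Qg+M\bar f$.

\textbf{Step 2} (It\^o's formula). Let $U=F(v)$. We apply It\^o's formula to $\|v\|_p^p$; see \cite{Kr10} and \cite[Section 4]{GGK}. By the chain rule, the drift is the integral over $\fR^d$ of
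\begin{multline*}
\alpha^{ij}U_{x^ix^j}-\tfrac12\sigma^{ik}\sigma^{jk}U_{x^ix^j}+\sigma^{ik}D_i\big(\sigma^{jk}U_{x^j}+F'(v)\cdot C^k\big)+\bar b^iU_{x^i}\\
-\alpha^{ij}F''(v)(v_{x^i},v_{x^j})+\tfrac12F''(v)(C^k,C^k)+F'(v)\cdot V.
\end{multline*}
Here we used $\frac12F''(y,y)-F''(y,H^k)+\frac12F''(H^k,H^k)=\frac12F''(C^k,C^k)$ for each $k$ and $y=\sigma^{ik}v_{x^i}$. When we integrate the first line by parts, the second derivatives of $\sigma$ cancel. Its integral equals
$$
\int U\Big(\alpha^{ij}_{x^ix^j}+\tfrac12\big(\sigma^{ik}_{x^i}\sigma^{jk}_{x^j}-\sigma^{ik}_{x^j}\sigma^{jk}_{x^i}\big)-\bar b^i_{x^i}\Big)dx-\int\sigma^{ik}_{x^i}F'(v)\cdot C^kdx,
$$
which is at most $N\int(K|v|^p+|v|^{p-2}|C|^2)dx$.

To treat the first term of $V$, let $\rho=(\alpha+\varepsilon I)^{1/2}$. Since $D_iR_1^{lj}u$ is symmetric in $i,j$, we may replace $\alpha^{ij}_{x^l}$ in this term by $2(\rho\rho_{x^l})^{ij}$. Lemma \ref{root} gives $|(\rho\rho_{x^l})_x|\le NK$ and
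$$
|(\rho\rho_{x^l})^{ij}v_{x^i}|^2\le NK\big(\alpha^{mn}v_{x^m}\cdot v_{x^n}+\varepsilon|v_x|^2\big).
$$
Integrating by parts in $x^i$, letting $\varepsilon\downarrow0$ and using Young's inequality, we get
$$
\Big|\int F'(v)\cdot\alpha^{ij}_{x^l}D_iR_1^{lj}u\,dx\Big|\le\int|v|^{p-2}\alpha^{ij}v_{x^i}\cdot v_{x^j}dx+NK\big(\|v\|_p^p+\|R_1u\|_p^p\big).
$$
The first term on the right is absorbed, since $\alpha^{ij}F''(v)(v_{x^i},v_{x^j})\ge p|v|^{p-2}\alpha^{ij}v_{x^i}\cdot v_{x^j}$.

\textbf{Step 3.} Integrating in $s$ and using H\"older's inequality and the stochastic Fubini theorem, we arrive at
$$
d\|v\|_*^p+\cD(v)\,dt\le N(J_1+J_2)\,dt+h^kdw^k_t,\qquad h^k=\iint\big(F'(v)\cdot C^k-\sigma^{ik}_{x^i}U\big).
$$
By the Cauchy--Schwarz inequality, $|h|^2\le N\|v\|_*^p(J_1+J_2)$. Hence the Burkholder--Davis--Gundy inequality bounds the expected supremum of the stochastic integral by $\frac14\bE\sup_{t\le t_0}\|v\|_*^p+N\bE\int_0^{t_0}(J_1+J_2)dt$. The assertion follows.
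\end{proof}

\section{Proof of Theorem \ref{thm1}}

Setting the coefficients and the free terms equal to zero for $t>\tau$, we may assume that $\tau=T$. By Assumption \ref{as1} and Lemma \ref{root},
\begin{equation}\label{growth}
|\alpha|+|\sigma|^2\le N(\lambda+K|x|^2),\qquad|\alpha_x|^2\le NK|\alpha|,\qquad|\bar b|\le\lambda+K|x|.
\end{equation}

\textbf{Step 1} (A priori estimate). Assume in addition that $K>0$, Assumption \ref{as2} holds, $\inf\delta>0$, and the data are smooth. Let $u$ be the smooth solution. We apply Lemma \ref{energy} with $M_su=e^{s\Delta}u_{xx}$. In this step $N=N(d,p,\theta)$.

The first two terms of $R_0u$ have the form \eqref{c3} with $h=u_{x^j}$ and, respectively,
\begin{align*}
r(x,y)&=\alpha^{ij}(y)-\alpha^{ij}(x)-\alpha^{ij}_{x^l}(x)(y^l-x^l),\\
r(x,y)&=\tfrac12(\sigma^{ik}(y)-\sigma^{ik}(x))(\sigma^{jk}(y)-\sigma^{jk}(x)).
\end{align*}
Both functions satisfy the conditions for \eqref{c3} after division by $NK$. The other terms of $R_0u$, $R_1u$ and $R_2u$ are covered by \eqref{c1} and \eqref{c2}. Thus
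$$
\|v\|_*+\|R_1u\|_*+K^{-1/2}\|R_2u\|_*+K^{-1}\|R_0u\|_*\le N\|u\|_B,
$$
and $J_1\le NK\|u\|_B^p$. Integration by parts and the bound $|z||D^2\Gamma_s(z)|\le Ns^{-1/2}\Gamma_{2s}(z)$ give
$$
|(F'(v),M_s\bar f)|\le N\int|v|^{p-2}|v_x||e^{s\Delta}\bar f_x|\,dx,\qquad|Qg|\le N\sqrt{K/s}\,e^{2s\Delta}|g_x|.
$$
Hence, by Lemma \ref{free},
$$
J_2\le N\varepsilon\|\alpha^{1/p}u_{xx}\|_p^p+NK\|u\|_B^p+N\varepsilon^{1-p}\int\big(\delta^{1-p}|\bar f|^p+\delta^{1-p/2}|g_x|^p\big)dx.
$$
We bound $\cD(v)$ from below by Lemma \ref{diss}. Since $\|\alpha^{1/p}u_{xx}\|_{\bL_p(T)}<\infty$, we can absorb the first term of $J_2$ by taking $\varepsilon=\varepsilon(d,p,\theta)$ small. This yields
\begin{equation}\label{apriori}
\bE\sup_{t\le t_0}\|v\|_*^p+\|\alpha^{1/p}u_{xx}\|^p_{\bL_p(t_0)}\le N\cK+NK\bE\int_0^{t_0}\|u\|_B^p\,dt.
\end{equation}

Next apply Lemma \ref{energy} with $M_su=1_{s<1}u$. For $s<1$ we have $R_0u=\bar cu$, $R_2u=\nu u$, $R_1=0$ and $Q=0$. Therefore
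$$
\bE\sup_{t\le t_0}\|u\|_p^p\le N\cK'+N(1+K)\bE\int_0^{t_0}\|u\|_p^p\,dt.
$$
Together with \eqref{apriori}, \eqref{besov} and Gronwall's lemma, this proves the first estimate in \eqref{est1}. The second then follows from \eqref{apriori}. We may take $N_1$ nondecreasing in $K$.

\textbf{Step 2} (Uniqueness). We return to the assumptions of the theorem. Let $u$ be a solution with zero data in the stated class. By stopping, we may assume that $\int_0^T\lambda\,dt$ is bounded on $\Omega$.

We apply It\^o's formula for $W^1_p$-valued processes \cite[Theorem 2.1]{Kr10} to $\zeta_Ru$. Its integrability conditions hold after the time change $t\mapsto\int_0^t\lambda\,dr$, which makes the coefficients bounded on the support of $\zeta_R$. Let $U=|u|^p$ and $\eta=\zeta_R^p$. Dropping the term $-\eta F''(u)\alpha^{ij}u_{x^i}u_{x^j}\le0$, we find that the drift of $\int\eta U\,dx$ is at most
\begin{equation}\label{uniq}
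\int\Big(-a^{ij}\eta_{x^i}U_{x^j}+\eta\beta^jU_{x^j}+\big(pc+\tfrac12p(p-1)|\nu|^2\big)\eta U\Big)dx,
\end{equation}
where
$$
\beta^j=b^j-a^{ij}_{x^i}+(p-1)\sigma^{jk}\nu^k=\bar b^j-\alpha^{ij}_{x^i}+\tfrac12\big(\sigma^{ik}\sigma^{jk}_{x^i}-\sigma^{jk}\sigma^{ik}_{x^i}\big)+p\sigma^{jk}\nu^k.
$$
Mollifying $\sigma$ shows that $D_j(\sigma^{ik}\sigma^{jk}_{x^i}-\sigma^{jk}\sigma^{ik}_{x^i})=\sigma^{ik}_{x^j}\sigma^{jk}_{x^i}-\sigma^{jk}_{x^j}\sigma^{ik}_{x^i}$ in the sense of distributions. Since $c-\sigma^{jk}\nu^k_{x^j}=\bar c$, it follows that $|pc-\beta^j_{x^j}|\le NK$. By \eqref{growth},
$$
|(a^{ij}\eta_{x^i})_{x^j}|+|\beta^j\eta_{x^j}|\le N\lambda1_{|x|\ge R}\qquad\text{for }R\ge1,
$$
with $N$ independent of $R$. Integrating by parts in \eqref{uniq}, localizing the martingale and taking expectations, we get
$$
\bE\int\eta U(t)\,dx\le NK\bE\int_0^t\|u\|_p^p\,dr+N\bE\int_0^T\lambda\int_{|x|\ge R}U\,dxdr.
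$$
The last term tends to zero as $R\to\infty$ by dominated convergence. Gronwall's lemma gives $u=0$.

\textbf{Step 3} (Approximation). It suffices to prove existence when $\int_0^T\lambda\,dt$ is bounded on $\Omega$. Indeed, let $\tau_m=T\wedge\inf\{t:\int_0^t\lambda\,dr\ge m\}$. The solutions on the intervals $[0,\tau_m]$ are consistent by Step 2, almost surely $\tau_m=T$ for large $m$, and the constants in \eqref{est1} do not depend on $m$.

Let $\varrho_n$ be a standard mollifier supported in $\{|x|\le1/n\}$. Put $u_{0,n}=u_0*\varrho_n$ and
\begin{gather*}
\alpha_n=1_{\lambda\le n}(\zeta_{n^2}\alpha)*\varrho_n+n^{-1}I,\qquad h_n=1_{\lambda\le n}(\zeta_{n^2}h)*\varrho_n\quad\text{for }h=\sigma,\nu,\bar b,\bar c,\\
\bar f_n=1_{\lambda\le n}(\zeta_n\bar f)*\varrho_n,\qquad g_n=1_{\lambda\le n}(\zeta_ng)*\varrho_n.
\end{gather*}
These functions determine an equation of the type considered in Step 1. By \eqref{growth}, it satisfies Assumption \ref{as1} with $K_n=N(d)(K+1/n)$.

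Let $n$ be large, $\lambda(t)\le n$, $|y|\le2n$ and $|x-y|\le1/n$. The smallest eigenvalue $\delta_n$ of $\alpha_n$ then satisfies $\delta_n(x)\ge\inf_{|z-x|\le1/n}\delta(z)+1/n$. For these $z$, Lemma \ref{root} gives $\delta(y)\le2\delta(z)+NKn^{-2}$. Hence $\delta(y)\le2\delta_n(x)$, and by Jensen's inequality
$$
\int\big(\delta_n^{1-p}|\bar f_n|^p+\delta_n^{1-p/2}|(g_n)_x|^p\big)dx\le N\int\big(\delta^{1-p}|\bar f|^p+\delta^{1-p/2}|g_x|^p\big)dx+Nn^{-1-p/2}\|g\|_p^p.
$$
The last term comes from the derivative of $\zeta_n$ and the bound $\delta_n\ge1/n$. By Step 1, the smooth solutions $u_n$ satisfy
\begin{equation}\label{bounds}
\limsup_n\bE\sup_{t\le T}\|u_n\|_B^p\le N_1\cK',\qquad\limsup_n\|\alpha_n^{1/p}(u_n)_{xx}\|^p_{\bL_p(T)}\le N_2\cK+N_1K\cK'.
\end{equation}

\textbf{Step 4} (Passage to the limit). The sequence $u_n$ is bounded in the reflexive space $\cX=L_p(\Omega\times[0,T],\cP,\lambda\,dPdt;B)$. Passing to a subsequence, we may assume that it converges weakly to some $u$.

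Fix $\eta\in C_c^\infty$, and let $\cI(u)$ be the right side of \eqref{weak}. The map $\cI:\cX\to L_1(\Omega;C[0,T])$ is affine and continuous. On the support of $\eta$, the functions $a_n$, $(a_n)_x$, $b_n$, $c_n$, $\sigma_n$, $(\sigma_n)_x$, $\nu_n$ converge uniformly for each $(\omega,t)$. The first four are bounded there by $N\lambda$, and the others by $N\sqrt\lambda$. Also $\bar f_n\to\bar f$ and $g_n\to g$ in $\bL_p(T)$, and $(f_n,\eta)=(\bar f_n,\eta)-(g_n^k,(\sigma_n^{ik}\eta)_{x^i})$. By dominated convergence,
$$
(u_n,\eta)-\cI(u_n)\to0\quad\text{in }L_1(\Omega;C[0,T]).
$$
By Mazur's lemma, suitable convex combinations of $u_n,u_{n+1},\dots$ converge to $u$ strongly in $\cX$ and almost everywhere. Hence $(u,\eta)=\cI(u)$ for almost all $(\omega,t)$. Moreover, $\bE\operatorname{ess\,sup}_t\|u\|_B^p\le N_1\cK'$ by \eqref{bounds} and Fatou's lemma.

The process $\cI(u)$ is continuous in $t$, and countably many test functions $\eta$ are dense in the dual of $B$. Therefore $u$ has a weakly continuous modification, which solves \eqref{eq} and satisfies the first estimate in \eqref{est1}.

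Finally, let $\chi\in C_c^\infty((0,\infty))$ with $0\le\chi(r)\le r^{1/p}$. Then $\chi(\alpha_n)\to\chi(\alpha)$ pointwise, together with the first derivatives in $x$. By Lemma \ref{root}, these functions and their first derivatives are uniformly bounded. It follows that $\chi(\alpha_n)(u_n)_{xx}\to\chi(\alpha)u_{xx}$ weakly in $\bH_p^{-1}(T)$. The second estimate in \eqref{est1} now follows from \eqref{bounds}. \qed

\section{Proof of Theorem \ref{thm2}}

Again we may assume that $\tau=T$.

\textbf{Step 1} (Commutators). Let $\mathsf w=\langle\xi\rangle^{r}\psi^q$ with $r,q\in\fR$. Denote by $S(\mathsf w)$ the class of symbols $m(x,\xi)$ such that $|D_x^{n'}D_\xi^nm|\le N_{n,n'}\mathsf w\langle\xi\rangle^{-n}$ for all $n,n'$. Since $\phi(r)$ is nondecreasing and $\phi(r)/r$ is nonincreasing, $\mathsf w$ is an admissible weight for the metric $|dx|^2+\langle\xi\rangle^{-2}|d\xi|^2$. We use two standard facts, both valid for Hilbert space valued symbols.

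(a) If $m\in S(\mathsf w)$, then $\|m(x,D)h\|_p\le N\|\mathsf w(D)h\|_p$. Indeed, $m/\mathsf w\in S^0_{1,0}$ by \eqref{symbol}, and such symbols define bounded operators on $L_p$ \cite[Chapter VI]{St93}.

(b) Let $M$ be a Fourier multiplier with symbol in $S(\mathsf w)$, and let $\beta\in C_b^\infty$. Then $[M,\beta]$ has symbol in $S(\mathsf w\langle\xi\rangle^{-1})$, and $[M,\beta]-\beta_{x^l}[M,x^l]$ has symbol in $S(\mathsf w\langle\xi\rangle^{-2})$. This is the composition formula with one and with two terms \cite[Section 18.5]{Ho}.

In both facts, each bound depends on finitely many seminorms. In the identity
$$
[[M,\sigma^{ik}],\sigma^{jk}]=[M,\sigma^{ik}\sigma^{jk}]-\sigma^{ik}[M,\sigma^{jk}]-\sigma^{jk}[M,\sigma^{ik}],
$$
the leading terms given by (b) cancel by the Leibniz rule. So this operator has symbol in $S(\mathsf w\langle\xi\rangle^{-2})$. Consequently, if $M$ has symbol in $S(\mathsf w)$, then so do $R_0,R_1,R_2$ and $Q$.

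\textbf{Step 2} (Uniqueness). Let $u$ be a solution with zero data. Apply Lemma \ref{energy} with $M_s=1_{s<1}\Lambda^{\gamma-2}$. By Step 1, $J_1\le N\|u\|^p_{H_p^{\gamma-2}}$, and $J_2=0$. Gronwall's lemma gives $u=0$.

\textbf{Step 3} (A priori estimate). Let the data be smooth and let $u$ be the smooth solution. Take $M_s=\Lambda^\gamma Ae^{-sA}$. Then $v(s)=e^{-sA}v_0$ with $v_0=\Lambda^\gamma Au$, and $\|v\|_*=\|u\|_{\cB}$. By \eqref{symbol}, for $q\in[0,1]$ the symbols of $s^{1-q}M_s$ are bounded in $S(\langle\xi\rangle^\gamma\psi^q)$ uniformly in $s>0$. Hence, for $R=R_0,R_1,R_2,Q$,
\begin{equation}\label{R}
\|Rh\|_p\le Ns^{q-1}\|A^qh\|_{H_p^\gamma},\qquad q=0,\tfrac12,1.
\end{equation}
Write $u=e^{-sA}u+\int_0^sAe^{-rA}u\,dr$. Using \eqref{R} with $q=1$ for the first term and with $q=0$ for the second, we get
$$
\|R_nu\|_p\le N\|v(s)\|_p+\frac Ns\int_0^s\|v(r)\|_p\,dr,\qquad n=0,1,2.
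$$
Hardy's inequality gives $\|R_nu\|_*\le N\|v\|_*$. Thus $J_1\le N\|u\|_{\cB}^p$.

For the first two terms of $J_2$ we use \eqref{s2} and \eqref{s3}, with $\Lambda^\gamma\bar f$ and $\Lambda^\gamma A^{1/2}g$ in place of $f$ and $g$. For the third we use \eqref{R} with $q=1/2$ and then \eqref{s4}. By Young's inequality,
\begin{align*}
J_2&\le N\|v_0\|_p^{p-1}\|\bar f\|_{H_p^\gamma}+N\|v_0\|_p^{p-2}\|A^{1/2}g\|^2_{H_p^\gamma}+N\|u\|_{\cB}^p\\
&\le\varepsilon\delta_\phi\|v_0\|_p^p+N(\varepsilon)\Big(\delta_\phi^{1-p}\|\bar f\|^p_{H_p^\gamma}+\delta_\phi^{1-p/2}\|A^{1/2}g\|^p_{H_p^\gamma}\Big)+N\|u\|_{\cB}^p.
\end{align*}
Insert these bounds into Lemma \ref{energy}, estimate $\cD(v)$ from below by \eqref{s1}, and take $\varepsilon$ small. This gives
$$
\bE\sup_{t\le t_0}\|u\|_{\cB}^p+\bE\int_0^{t_0}\|Au\|^p_{H_p^\gamma}\delta_\phi\,dt\le N\cK_\phi+N\bE\int_0^{t_0}\|u\|_{\cB}^p\,dt,
$$
and \eqref{est2} follows from Gronwall's lemma.

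\textbf{Step 4} (Existence). Mollify $u_0$, $\bar f$ and $g$ in $x$. The resulting data are smooth, and by dominated convergence they converge in the norms that make up $\cK_\phi$. Apply Step 3 to the differences of the smooth solutions $u_n$. It shows that $u_n$ is a Cauchy sequence in $L_p(\Omega;C([0,T];\cB))$ and that $\delta_\phi^{1/p}Au_n$ is a Cauchy sequence in $\bH_p^\gamma(T)$. The limit $u$ satisfies \eqref{weak} and \eqref{est2}. \qed

\section{Proof of Theorem \ref{thm3}}

We use the interpolation inequality $\|h\|_B^p\le N\|h\|_p\|h\|_{H_p^2}^{p-1}$.

(i) Let $e$ be a unit eigenvector of $\alpha$ with eigenvalue $r$, and take $u_0=\zeta_R(x)\cos(ne\cdot x)$. As $R\to\infty$, the Hessian $u_{xx}$ differs from $-n^2e^{-rn^2t}u_0\,e\otimes e$ by $o(R^{d/p})$ in $L_p((0,1)\times\fR^d)$. Also $\|u_0\|_B^p\le NR^dn^{2p-2}$. Hence
$$
|\Theta e|^p\,n^2\int_0^1e^{-prn^2t}dt\le N.
$$
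Letting $n\to\infty$ gives $|\Theta e|\le Nr^{1/p}$. It remains to expand $\xi$ in an eigenbasis of $\alpha$.

(ii) Let $\eta\in C^\infty(\fR)$ be positive on $(1,3)$ and zero elsewhere. Put $\alpha_0(x)=\eta(|x|)\,x^\perp\otimes x^\perp$, where $x^\perp=(-x^2,x^1)$. For radial functions, $\alpha_0^{ij}z_{x^ix^j}=\eta(r)rz_r$.

Take $h\in C^\infty(\fR)$ with $h(r)=1$ for $r\le2$ and $h(r)=0$ for $r\ge5/2$. Let $X_t$ be the flow of the equation $\dot X=\eta(X)X$. Then $z(t,x)=h(X_t(|x|))$ solves $z_t=\alpha_0^{ij}z_{x^ix^j}$. As $t\to\infty$, $z(t)$ converges in $L_p$ to the indicator of the unit disc, which is not in $W^1_p$. Hence $\|z(t)\|_B\to\infty$, and by \eqref{besov},
\begin{equation}\label{blow}
\|e^{s\Delta}z_{xx}(t)\|_*\to\infty\quad\text{as }t\to\infty.
\end{equation}

Given $t_0$ and $n$, put $\alpha(t,x)=t_0n^{-2}\alpha_0(nx)$ for $t\le1$ and $\alpha=I$ for $t>1$. For large $n$ we have $\sup_t\|\alpha(t)\|_{C^{1+\kappa}}\le2$. The solution with $u_0(x)=z(0,nx)$ satisfies $u(1,x)=z(t_0,nx)$. Therefore
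$$
\int_1^2\!\!\int\delta|u_{xx}|^pdxdt=n^{2p-4}\int_0^{n^2}\|e^{s\Delta}z_{xx}(t_0)\|_p^p\,ds,\qquad\|u_0\|_B^p\le Nn^{2p-4},
$$
with $N$ independent of $t_0$ and $n$. By \eqref{blow}, it suffices to choose first $t_0$ and then $n$ large.

(iii) Sufficiency follows from Theorem \ref{thm2}. For necessity, let $L$ be the Friedrichs extension of $D_i(\alpha^{ij}D_j)$ in $L_2$, and put $Sf(t)=\int_0^te^{(t-r)L}f(r)\,dr$. Taking $\gamma=-\varepsilon$ and $u_0=0$ in \eqref{intro2}, we see that
$$
S:L_q((0,T);H_q^{-\varepsilon})\to L_q((0,T);H_q^\varepsilon)
$$
is bounded for $q=p$. The adjoint of $S$ is $S$ with time reversed. So the same holds for $q=p/(p-1)$ and, by interpolation, for $q=2$.

Take $f(t)=h\in C_c^\infty$. Since $\int_0^T\int_0^te^{-\mu r}drdt\ge N^{-1}(1+\mu)^{-1}$ for $\mu\ge0$, the spectral theorem gives
$$
((1-L)^{-1}h,h)\le N\int_0^T(Sf(t),h)\,dt\le N\|h\|^2_{H_2^{-\varepsilon}}.
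$$
Thus, for $\eta\in C_c^\infty$,
$$
(\eta,h)^2\le((1-L)\eta,\eta)\,((1-L)^{-1}h,h)\le N((1-L)\eta,\eta)\|h\|^2_{H_2^{-\varepsilon}}.
$$
Taking the supremum over $h$ gives \eqref{subell}. \qed

\begin{thebibliography}{99}

\bibitem{Br} M. Bramanti, \emph{Space regularity for evolution operators modeled on H\"ormander vector fields with time dependent measurable coefficients}, arXiv:1903.07327.

\bibitem{BZ} M. Bramanti and M. Zhu, \emph{$L^p$ and Schauder estimates for nonvariational operators structured on H\"ormander vector fields with drift}, Anal. PDE 6 (2013), 1793--1855.

\bibitem{Da} R. Danchin, \emph{Uniform estimates for transport-diffusion equations}, J. Hyperbolic Differ. Equ. 4 (2007), 1--17.

\bibitem{DP} H. Dong and T. Phan, \emph{Weighted mixed-norm $L_p$-estimates for elliptic and parabolic equations in non-divergence form with singular degenerate coefficients}, arXiv:1811.06393.

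\bibitem{ER} A. F. M. ter Elst and D. W. Robinson, \emph{Uniform subellipticity}, J. Operator Theory 62 (2009), 125--149.

\bibitem{FP} C. Fefferman and D. H. Phong, \emph{Subelliptic eigenvalue problems}, Conference on Harmonic Analysis in Honor of Antoni Zygmund, Wadsworth, 1983, 590--606.

\bibitem{FS} C. Fefferman and A. S\'anchez-Calle, \emph{Fundamental solutions for second order subelliptic operators}, Ann. of Math. 124 (1986), 247--272.

\bibitem{Fr} M. I. Freidlin, \emph{On the factorization of non-negative definite matrices}, Theory Probab. Appl. 13 (1968), 354--356.

\bibitem{GGK} M. Gerencs\'er, I. Gy\"ongy and N. V. Krylov, \emph{On the solvability of degenerate stochastic partial differential equations in Sobolev spaces}, Stoch. Partial Differ. Equ. Anal. Comput. 3 (2015), 52--83; arXiv:1404.4401.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

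\bibitem{KK} I. Kim and K.-H. Kim, \emph{A sharp $L_p$-regularity result for second-order stochastic partial differential equations with unbounded and fully degenerate leading coefficients}, arXiv:1905.07545.

\bibitem{KK2} I. Kim and K.-H. Kim, \emph{Well-posedness of second-order evolution equations with non-integrable and degenerate coefficients in weighted $L_p$-spaces}, arXiv:2606.10425.

\bibitem{Kr99} N. V. Krylov, \emph{An analytic approach to SPDEs}, Stochastic Partial Differential Equations: Six Perspectives, Amer. Math. Soc., 1999, 185--242.

\bibitem{Kr10} N. V. Krylov, \emph{It\^o's formula for the $L_p$-norm of stochastic $W^1_p$-valued processes}, Probab. Theory Related Fields 147 (2010), 583--605.

\bibitem{Kr13} N. V. Krylov, \emph{H\"ormander's theorem for stochastic partial differential equations}, arXiv:1309.5543.

\bibitem{KR} N. V. Krylov and B. L. Rozovskii, \emph{Characteristics of degenerating second-order parabolic It\^o equations}, J. Soviet Math. 32 (1986), 336--348.

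\bibitem{Lo} S. V. Lototsky, \emph{Linear stochastic parabolic equations, degenerating on the boundary of a domain}, Electron. J. Probab. 6 (2001).

\bibitem{OR} O. A. Oleinik and E. V. Radkevich, \emph{Second Order Equations with Nonnegative Characteristic Form}, Plenum Press, 1973.

\bibitem{PV} S. Petermichl and A. Volberg, \emph{Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular}, Duke Math. J. 112 (2002), 281--305.

\bibitem{PS} R. S. Phillips and L. Sarason, \emph{Elliptic-parabolic equations of the second order}, J. Math. Mech. 17 (1968), 891--917.

\bibitem{Qi} J. Qiu, \emph{$L^2$-theory of linear degenerate SPDEs and $L^p$ $(p>0)$ estimates for the uniform norm of weak solutions}, arXiv:1503.06162.

\bibitem{RS} L. P. Rothschild and E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976), 247--320.

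\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v{c}ek, \emph{Bernstein Functions}, 2nd ed., De Gruyter, 2012.

\bibitem{St70} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton Univ. Press, 1970.

\bibitem{St93} E. M. Stein, \emph{Harmonic Analysis}, Princeton Univ. Press, 1993.

\bibitem{Tr} H. Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, 1978.

\bibitem{Va} N. Th. Varopoulos, \emph{Hardy--Littlewood theory for semigroups}, J. Funct. Anal. 63 (1985), 240--260.

\end{thebibliography}

\end{document}
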